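\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\mirQ}{\check{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Gtl}{Gtl}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
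\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\wt}{wt}

\title{Deformed Mirror Symmetry for All Dimers and All Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bocklandt and van de Kreeke found the mirror of one particular deformation of the gentle algebra $\Gtl Q$ of a dimer. They assume that $Q$ is geometrically consistent or a standard sphere dimer, and that the dual dimer $\mirQ$ is zigzag consistent and of bounded type.

We construct an explicit mirror for every formal curved deformation of $\Gtl Q$, for every dimer $Q$. If $\mirQ$ is zigzag consistent, the mirror is a superpotential deformation of $(\Jac\mirQ,\ell)$, and no other hypothesis is needed. Without consistency this statement can fail. It holds for all dimers once $\Jac\mirQ$ is replaced by the crossed product attached to a suitable finite cover.

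The deformed superpotential, potential and mirror functor are weighted counts of polygons. All relations between them follow from sliding a marked point along a side and from one cutting argument.
\end{abstract}

\tableofcontents

\section{Introduction}

A dimer $Q$ describes a punctured surface, and its gentle algebra $\Gtl Q$ models the wrapped Fukaya category of that surface. Noncommutative mirror symmetry \cite{Boc16,CHL} compares it with matrix factorizations over the Jacobi algebra of the dual dimer $\mirQ$. If $\mirQ$ is zigzag consistent, there is a quasi-isomorphism
\[ \Gtl Q \isoto \mf(\Jac\mirQ,\ell). \]
Bocklandt and van de Kreeke deformed this equivalence. Their main theorem \cite[\S 8.7]{BK} treats the deformation $\Gtl_qQ$, which has one parameter for each puncture, under three hypotheses:
\begin{itemize}
\item[(H1)] $Q$ is geometrically consistent or a standard sphere dimer;
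\item[(H2)] $\mirQ$ is of bounded type;
\item[(H3)] $\mirQ$ is zigzag consistent.
\end{itemize}
We remove (H1) and (H2), and we replace $\Gtl_qQ$ by an arbitrary deformation. Hypothesis (H3) cannot simply be deleted, but it always holds on a finite Galois cover $Q'\to Q$, and this is enough to build a mirror for $Q$ itself. The outcome is Theorem~\ref{th:main}: for \emph{every} dimer $Q$, \emph{every} deformation of $\Gtl Q$ is gauge equivalent to an explicit deformation $\Gtl_rQ$, and there is an explicit quasi-isomorphism
\[ F_r\colon \Gtl_rQ\isoto \mf(A_r,\ell_r). \]
Here $A_r$ is a flat superpotential deformation of $\Jac\mirQ'\rtimes G$, where $G$ is the group of the cover. Under (H3) one can take $G=1$, so that $A_r$ deforms $\Jac\mirQ$.

\paragraph*{Deformations of gentle algebras}
The deformations $\Gtl_rQ$ come from \cite{BK1}. They are indexed by central elements $r$ and count orbigons, which are disks that may branch over the punctures. The deformation $\Gtl_qQ$ is the case without branching. It is proved in \cite{BK1} that all deformations are of this form if $Q$ has no loops or two-cycles, and Hochschild cocycles for more general arc systems are studied in \cite{vdK2}. We need these facts for all dimers, and include short proofs.

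\paragraph*{Mirror functors}
Cho, Hong and Lau \cite{CHL} obtain the undeformed functor by counting polygons bounded by arcs and zigzag curves. In \cite{BK} their construction is applied to a minimal model computed in \cite{vdK1}, and (H1) is inherited from that computation. We avoid the minimal model. We define the functor directly by counting branched polygons, and prove its relations by cutting them. The method is the classical one of combinatorial Floer theory \cite{Che,Abo}, adapted here to corners at punctures, curvature and noncommuting coefficients. Monogons and digons need no separate treatment.

\paragraph*{Flatness}
Hypothesis (H2) enters \cite{BK} through the proof that the deformed Jacobi algebra is flat, which extends work of Berger, Ginzburg and Taillefer \cite{BG,BT}. We deform the differential of the Ginzburg dg algebra \cite{Gin} instead. This idea appears, for graded algebras, in Etingof and Ginzburg \cite[\S 7]{EG}. It needs neither a grading nor a bound on path lengths.

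\paragraph*{Inconsistent dimers}
For the once-punctured torus, $\Gtl Q$ and $\mf(\Jac\mirQ,\ell)$ are not quasi-isomorphic (Section~\ref{sec:torus}). The crossed product repairs this by giving the vertices of $\mirQ$ finite stabilizers. Covers and crossed products are familiar tools in this subject \cite{Sei,AAEKO,Boc13}. Here the cover changes only the B-side, while the A-side remains $\Gtl Q$. We do not decide whether a cover is needed for every inconsistent $\mirQ$.

\paragraph*{Related work}
Hochschild cohomology on the B-side is studied in \cite{Won,CHJL}. Deformations of graded partially wrapped Fukaya categories of surfaces are described in \cite{BSW}. To our knowledge, \cite{BK} remains the closest result on deformed mirror equivalences for dimers.

\paragraph*{Structure of the paper}
Section~\ref{sec:prelim} fixes conventions and constructs the covers. Section~\ref{sec:flat} proves flatness. Section~\ref{sec:poly} defines the polygon counts and proves the cutting identity. Section~\ref{sec:MS} assembles the main theorem, and Appendix~\ref{sec:ex} contains examples.

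\section{Preliminaries on dimers and deformations}
\label{sec:prelim}

In this section we fix conventions, following \cite{BK}, and list the results on consistent dimers that we use. We then show that every dimer has a cover with consistent dual.

\subsection{Deformations}

A \emph{deformation base} is a complete local Noetherian $\C$-algebra $(B,\m)$ with residue field $\C$. We write $B\hot X=\lim (B/\m^n\otimes X)$. The \emph{leading term} of a $B$-linear map $B\hot X\to B\hot Y$ is its reduction modulo $\m$. If the leading term is injective or bijective, then so is the map.

All $A_\infty$-categories are $\Z/2$-graded, and $\|a\|=|a|-1$. The $A_\infty$-relations are
\[ \sum_{0\le i\le j\le k}(-1)^{\|a_1\|+\dots+\|a_i\|}\,\mu(a_k,\dots,a_{j+1},\mu(a_j,\dots,a_{i+1}),a_i,\dots,a_1)=0 . \]
A \emph{deformation} of an algebra or an $A_\infty$-category is a $B$-linear structure of the same kind on the completed tensor product with $B$, which reduces to the given one modulo $\m$. For categories, a curvature $\mu^0$ with coefficients in $\m$ is allowed, and so is a component $F^0$ of functors. A functor of deformations is a \emph{quasi-isomorphism} if its leading term is one, and a \emph{gauge equivalence} if its leading term is the identity.

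Let $A_q$ be a deformed algebra with a central element $\ell_q$. A \emph{deformed matrix factorization} is a finitely generated $\Z/2$-graded projective left $A_q$-module with an odd endomorphism $\delta$ such that $\delta^2\equiv\ell_q$ modulo $\m$. Put $\tilde\delta(p)=(-1)^{|p|}\delta(p)$. These objects form a curved $A_\infty$-category $\MF(A_q,\ell_q)$ with products \cite[\S 7.5]{BK}
\begin{equation}\label{eq:MF}
\mu^0=\ell_q-\delta^2,\qquad \mu^1(f)=\tilde\delta f-(-1)^{|f|}f\tilde\delta,\qquad \mu^2(f,g)=(-1)^{\|f\||g|}f\circ g .
\end{equation}

\subsection{Gentle algebras}

A \emph{dimer} $Q$ is a finite quiver embedded in a closed connected oriented surface $S$, whose complement consists of disks bounded by oriented cycles of length at least three. We call its vertices \emph{punctures}, its arrows \emph{arcs}, and the disks \emph{faces}. Every arc borders one clockwise and one counterclockwise face.

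An \emph{angle} is a nontrivial counterclockwise rotation about a puncture, from one arc end to another. Its length is the number of face corners it sweeps out, and its degree is its length modulo two. Angles of length one are \emph{elementary}. Full turns are even.

The gentle algebra $\Gtl Q$ has the arcs as objects. Its morphisms are spanned by the identities and the angles. The product $\beta\alpha$ is the concatenation if $\beta$ starts at the arc end where $\alpha$ stops, and is zero otherwise. One puts $\mu^1=0$ and $\mu^2(\beta,\alpha)=(-1)^{|\alpha|}\beta\alpha$. The higher products count immersed disks which cover no puncture; they are the case $r=0$ of Definition~\ref{def:mu}.

Let $z_m$ be the sum of all full turns about the puncture $m$. The center $Z$ of the underlying associative algebra has the basis $1$, $z_m^n$ for $m\in Q_0$ and $n\ge1$ \cite[\S 2.1]{BK1}.

\subsection{Jacobi algebras}

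Let $P$ be a finite quiver with superpotential $W$, and let $J=\C P/(\partial_xW)$. Paths are composed from right to left. The \emph{standard complex} is
\begin{equation}\label{eq:standard}
0\to\bigoplus_v Je_v\otimes e_vJ\to\bigoplus_x Je_{t(x)}\otimes e_{h(x)}J\to\bigoplus_x Je_{h(x)}\otimes e_{t(x)}J\to\bigoplus_v Je_v\otimes e_vJ\to J\to0 .
\end{equation}
We call the second sum the \emph{relation term} and denote its generators by $x^*$. The first map sends the generator at $v$ to $e_v\sum_x[x,x^*]e_v$. The second sends $x^*$ to $\Delta(\partial_xW)$, where $\Delta$ is the derivation of $\C P$ that takes each arrow to the corresponding generator of the third sum.

For a dimer $P$, the superpotential is the sum of the clockwise faces minus the sum of the counterclockwise faces, and we write $J=\Jac P$. The relation $\partial_xW$ identifies the two paths that complete $x$ to a face. We call their class $\bar x$. The central element $\ell$ is given by $x\bar x=\ell e_{h(x)}$ and $\bar xx=\ell e_{t(x)}$.

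A zigzag ray is an infinite path whose consecutive pairs of arrows are consecutive in clockwise and counterclockwise faces alternately. Two such rays start with each arrow. The dimer is \emph{zigzag consistent} if, in the universal cover, these two rays never share a later arrow.

\begin{theorem}[Bocklandt, Davison]\label{th:known}
Let $P$ be a zigzag consistent dimer. Then its universal cover is a plane, and the following hold.
\begin{itemize}
\item[(J1)] Arrows can be cancelled from equalities of paths in $\Jac P$.
\item[(J2)] For vertices $u,v$ of the universal cover there is a \emph{minimal path} $\pi_{vu}$ such that the classes of paths from $u$ to $v$ are the distinct elements $\ell^n\pi_{vu}$, $n\ge0$.
\item[(J3)] The complex \eqref{eq:standard} is exact.
\end{itemize}
\end{theorem}

In the numbering of the arXiv versions, (J1) is \cite[Theorem 6.2]{Boc12} and (J2) follows from \cite[Lemmas 2.8, 2.9]{Dav}. Property (J3) is \cite[Theorem 4.1 and the proof of Theorem 4.3]{Dav}.

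\subsection{Dual dimers and consistent covers}

Join the midpoints of consecutive arcs in every face of $Q$, and orient these segments along the arcs. They form immersed closed curves, the \emph{zigzag curves}, with one crossing $c_a$ for each arc $a$. The curves divide $S$ into \emph{face regions} and \emph{puncture regions}. At a crossing there are two opposite \emph{face quadrants} and two opposite \emph{puncture quadrants}.

Traverse the boundary of a face quadrant clockwise. It arrives at the crossing on one branch, the \emph{tail branch}, and leaves on the other, the \emph{head branch}. These branches are the same for both face quadrants. The \emph{dual dimer} $\mirQ$ has a vertex for each zigzag curve, and an arrow $x_a$ from the tail branch to the head branch of $c_a$. Its faces are obtained by reading the corners of the face regions clockwise.

A surjection from $\pi_1(S\setminus Q_0)$ onto a finite group $G$ defines a Galois cover $S'\to S$ branched only over punctures. The preimage $Q'$ of $Q$ is a dimer, and $G$ acts on $\mirQ'$ preserving the superpotential.

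\begin{definition}
The cover $Q'\to Q$ is \emph{consistent} if $\mirQ'$ is zigzag consistent.
\end{definition}

\begin{lemma}\label{th:six}
A dimer whose vertices all have valence at least six is zigzag consistent.
\end{lemma}

\begin{proof}
Draw the zigzag curves of this dimer. Give face quadrants the angle $\pi/3$ and puncture quadrants the angle $2\pi/3$. The total angle at a crossing is then $2\pi$, with $\pi$ on each side of each branch. The exterior angles of any region add up to at least $2\pi$. For a compact surface $\Sigma$ made of regions, the combinatorial Gauss--Bonnet formula gives
\[ 2\pi\chi(\Sigma)\le\sum_{v\in\partial\Sigma}(\pi-\text{interior angle at }v). \]
So the closed surface is not a sphere, and its universal cover is a plane. Suppose that the two rays starting with some arrow met again there. Their curves would then contain a simple closed curve with at most two corners. For the disk it bounds, the right-hand side is less than $2\pi$, a contradiction.
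\end{proof}

\begin{proposition}\label{th:cover}
Every dimer has a consistent cover.
\end{proposition}

\begin{proof}
The surface $S\setminus Q_0$ retracts onto the dual graph of $Q$. Each zigzag curve becomes a cycle without backtracking, so it is nontrivial in the free group $\pi_1(S\setminus Q_0)$. Free groups are residually finite and torsion free. Hence there is a finite quotient $G$ in which every zigzag curve has order at least three. A zigzag curve of $Q$ passes through crossings at least twice, so each of its lifts does so at least six times. Apply Lemma~\ref{th:six} to $\mirQ'$.
\end{proof}

\section{Flatness of superpotential deformations}
\label{sec:flat}

In this section we prove flatness without a boundedness condition. Let $P$ be a finite quiver with a superpotential $W$. Let a finite group $G$ act on $P$ preserving $W$, and put $T=\C P\rtimes G$. We assume that \eqref{eq:standard} is exact at the relation term.

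The Ginzburg dg algebra $\Gamma$ is obtained from $\C P$ by adjoining a reversed arrow $x^*$ of degree $-1$ for each arrow, and a loop $t_v$ of degree $-2$ at each vertex. Its differential is given by $dx^*=\partial_xW$ and $dt_v=e_v\sum_x[x,x^*]e_v$.

\begin{lemma}\label{th:H1}
We have $H^{-1}(\Gamma)=0$.
\end{lemma}

\begin{proof}
Put $I=d\Gamma^{-1}$ and $K_0=d\Gamma^{-2}$, and let $K$ be the kernel of $d$ on $\Gamma^{-1}$. The relation term of \eqref{eq:standard} is $\Gamma^{-1}/(I\Gamma^{-1}+\Gamma^{-1}I)$, and the map leaving it is induced by $\Delta\circ d$. Exactness therefore gives $K\subset K_0+I\Gamma^{-1}+\Gamma^{-1}I$.

For $\xi,\zeta\in\Gamma^{-1}$ we have $(d\xi)\zeta-\xi\,d\zeta\in K_0$. Thus $\Gamma^{-1}I\subset I\Gamma^{-1}+K_0$ and $IK\subset K_0$. In particular $K=K_0+(K\cap I\Gamma^{-1})$. Since $\C P$ is hereditary, $I$ is a projective left module, so $K$ is a direct summand of the left module $\Gamma^{-1}$. It follows that $K\cap I\Gamma^{-1}=IK\subset K_0$.
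\end{proof}

\begin{proposition}\label{th:flat}
For each arrow $x$ let $R_x\in e_{t(x)}(B\hot T)e_{h(x)}$, and suppose that
\begin{equation}\label{eq:Rcond}
R_x\equiv\partial_xW \bmod\m,\qquad R_{gx}=gR_xg^{-1},\qquad \sum_x xR_x=\sum_xR_xx .
\end{equation}
Then the quotient of $B\hot T$ by the $\m$-adic closure of the ideal $(R_x)$ is a deformation of $J\rtimes G$. Its identification with $B\hot(J\rtimes G)$ can be chosen compatibly with the vertex idempotents.
\end{proposition}

\begin{proof}
Let $C^i$ be the degree $i$ part of $\Gamma\rtimes G$, so that $C^0=T$. By Lemma~\ref{th:H1}, the sequence $C^{-2}\to C^{-1}\to C^0$ is exact. Define a derivation $d'$ on $\bigoplus_iB\hot C^i$ by $d'|_T=0$, $d'x^*=R_x$ and $d't_v=dt_v$. By \eqref{eq:Rcond} it is well defined, has leading term $d$, and squares to zero.

Let $K$ be the kernel of $d$ on $C^{-1}$. Choose decompositions $C^{-1}=K\oplus U$ and $C^0=dU\oplus N$ compatible with the idempotents, and a linear map $s\colon K\to C^{-2}$ with $ds=\id$. The maps
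\[ (d's,\mathrm{incl})\colon B\hot(K\oplus U)\to B\hot C^{-1},\qquad (d',\mathrm{incl})\colon B\hot(U\oplus N)\to B\hot C^0 \]
have bijective leading terms and are therefore bijective. The first shows that $d'(B\hot C^{-1})=d'(B\hot U)$. The second then gives
\[ B\hot T=d'(B\hot C^{-1})\oplus(B\hot N). \]
The first summand is closed, being the kernel of a $B$-linear projection. It lies between the ideal $(R_x)$ and its closure, so it equals the closure. The quotient is thus $B\hot N$, and modulo $\m$ it is the algebra $J\rtimes G$.
\end{proof}

\begin{remark}
For $G=1$ one may take $R_x=\partial_x(W+W')$ with any cyclic $W'\in\m\hot\C P$. This removes the bounded type hypothesis from the flatness theorem for uncompleted path algebras in \cite[\S 6.11]{BK}.
\end{remark}

\section{Counting polygons}
\label{sec:poly}

In this section we define three counts of polygons. They give the deformed gentle algebra, the deformed Landau--Ginzburg model and the mirror functor. We then prove the identity that links them.

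\begin{convention}
We fix a dimer $Q$, a consistent cover $Q'\to Q$ with group $G$, a deformation base $B$ and an element
\[ r=r_0+\sum_{m\in Q_0,\ n\ge1}r_{m,n}z_m^n\in\m\hot Z . \]
We put $T=\C\mirQ'\rtimes G$ and $A=\Jac\mirQ'\rtimes G$. We also fix a lift of each arc to $Q'$, and from now on $x_a$ denotes the corresponding arrow of $\mirQ'$.
\end{convention}

\subsection{Polygons}

Push each crossing $c_a$ slightly into the counterclockwise face next to $a$. The tail and head branches then meet $a$ in two distinct points $p_a^t$ and $p_a^h$, which we call \emph{marks}.

\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[gray!30] (-0.7,0)--(0,0.7)--(0.7,0)--cycle;
\draw[thick,->] (-3.5,0)--(3.5,0) node[right] {$a$};
\draw[->] (-1.5,-0.8)--(0.8,1.5) node[right] {\small tail branch};
\draw[->] (-0.8,1.5)--(1.5,-0.8) node[right] {\small head branch};
\node[right] at (0.1,0.7) {$c_a$};
\node[above left] at (-0.7,0) {$p_a^t$};
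\node[above right] at (0.7,0) {$p_a^h$};
\node at (-3.2,1.1) {\small counterclockwise face};
\node at (-3.2,-0.6) {\small clockwise face};
\end{tikzpicture}
\end{center}

The arcs and zigzag curves now form a graph $\Lambda$ without loops. Its vertices are the punctures, the crossings and the marks; the last two kinds are transversal intersections. It cuts $S$ into cells: a \emph{corner cell} for each elementary angle, a \emph{central cell} for each face, and a \emph{small triangle} for each arc, shaded above.

\begin{definition}
A \emph{polygon} is a closed disk $D$ glued from finitely many copies of cells. Two copies may be glued only along the same edge of $\Lambda$ and from opposite sides, so that $D$ maps to $S$. A vertex over a crossing or mark must have four quadrants if it is interior, and one or two quadrants if it lies on the boundary.

The \emph{corners} of $D$ are the boundary vertices with one quadrant and the boundary vertices over punctures. Each of the latter carries an angle. An interior vertex over a puncture $m$ winds some number $n\ge1$ of times around $m$. The \emph{weight} $\wt(D)$ is the product of the coefficients $r_{m,n}$ over all such vertices.
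\end{definition}

In every count, polygons carry a marking on the boundary and are taken up to isomorphism over $S$ preserving it. They then have no automorphisms.

\begin{lemma}\label{th:finite}
For a fixed, possibly empty, list of angles and $N\ge1$, only finitely many polygons with these angles have weight outside $\m^N$.
\end{lemma}

\begin{proof}
Such a polygon has fewer than $N$ interior vertices over punctures. Their winding numbers are bounded, because $r_{m,n}\in\m^N$ for large $n$. This bounds the number of corner cells. The other cells, joined along common edges, form pieces of bounded size: each is a small triangle, or a central cell with some small triangles attached. Since $D$ is a disk, each piece is all of $D$ or borders a corner cell. So the total number of cells is bounded.
\end{proof}

We always traverse boundaries clockwise. The \emph{index} of the boundary along an edge is $0\in\Z/2$ if it follows the orientation of the arc or zigzag curve, and $1$ otherwise. The index is preserved at a face quadrant and changes at a puncture quadrant. At an angle $\alpha$ it changes by $\|\alpha\|$, since the faces around a puncture alternate in orientation.

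A quadrant at a mark $p$ is an \emph{entry} if its boundary passes from the zigzag curve to the arc, and an \emph{exit} otherwise. Opposite quadrants have the same type, and both of their indices differ. Adjacent quadrants have different types, and only the index along their common edge differs. We may therefore define the degree of $p$ by requiring that the index change by $\|p\|$ at an entry and by $\|p\|+1$ at an exit. The small triangle shows that $p_a^h$ is even and $p_a^t$ is odd.

\subsection{The deformed gentle algebra}

An \emph{orbigon} is a polygon whose boundary lies on arcs. Let $\Orb(\alpha_k,\dots,\alpha_1)\in B$ be the sum of the weights of the orbigons with a marked side whose angles, read from that side, are $\alpha_1,\dots,\alpha_k$.

\begin{definition}[after \cite{BK1}]\label{def:mu}
The products of $\Gtl_rQ$ are $\mu_r^0=r$ and, for $k\ge1$ angles,
\begin{align*}
\mu_r^k(\alpha_k,\dots,\alpha_1)={}&\delta_{k,2}(-1)^{|\alpha_1|}\alpha_2\alpha_1+\Orb(\alpha_k,\dots,\alpha_1)\,\id\\
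&+\sum_{\alpha_k=\beta\alpha}\Orb(\alpha,\alpha_{k-1},\dots,\alpha_1)\,\beta
+\sum_{\alpha_1=\alpha\gamma}(-1)^{|\gamma|}\Orb(\alpha_k,\dots,\alpha_2,\alpha)\,\gamma .
\end{align*}
The sums run over factorizations into two angles. The identities are strict units: $\mu_r^2(\alpha,\id)=\alpha$ and $\mu_r^2(\id,\alpha)=(-1)^{|\alpha|}\alpha$, and all other products with an identity input vanish.
\end{definition}

The $A_\infty$-relations are proved in Corollary~\ref{th:ainfty} and are not used before.

\begin{remark}
For $r=\sum_mq_mz_m$ only unbranched orbigons count, and we obtain $\Gtl_qQ$. Orbigons with one or two corners are included in our definition. For this $r$ they do not occur if $Q$ is geometrically consistent. On the standard sphere dimers they do, since the sphere cut open along an arc is a digon. We understand $\Gtl_qQ$ to include these terms.
\end{remark}

\subsection{The deformed Landau--Ginzburg model}

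Put one \emph{dot} on each side of the central cell of each counterclockwise face, away from the midpoint. The dots encode the spin structure used in \cite{BK}.

A \emph{walk} is a path along zigzag curves, possibly with backtracking, whose \emph{turns} all lead from the tail branch to the head branch of a crossing and preserve the index. The \emph{word} of a walk in $S'$ is a signed path in $\mirQ'$. It has a factor $(-1)^sx$ for each turn of index $s$ at the crossing $x$, and a factor $-1$ for each passage over a dot.

Now let $\gamma$ be a walk in $S$, and suppose that lifts $y_0$ and $y_1$ of its start and end are given. The lift of $\gamma$ that ends at $y_1$ starts at $gy_0$ for a unique $g\in G$. We put
\[ w(\gamma)=(\text{word of this lift})\cdot g\in T . \]
This is multiplicative under concatenation. Translating both $y_0$ and $y_1$ by $h\in G$ conjugates $w(\gamma)$ by $h$. Unless stated otherwise, marks and crossings are lifted along with the chosen lifts of the arcs. For $G=1$ all lifts can be ignored.

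A \emph{midpoint polygon} is a polygon whose boundary lies on zigzag curves and whose corners, if any, are face quadrants. Its boundary has constant index.

\begin{definition}
For an arrow $x$ of $\mirQ'$, put
\[ R_x=\sum_D\wt(D)\,w(\partial D). \]
Here $D$ runs over the midpoint polygons with a marked corner at the image of $x$ in $S$. The boundary is read from this corner to itself, omitting the turn there, and both ends are lifted to $x$.

Let $y$ be a point on a zigzag curve $L$ of $Q'$, other than a crossing or dot. Put
\[ \ell_y=r_0e_L+\sum_D\wt(D)\,w(\partial D). \]
Here $D$ runs over the midpoint polygons with a marked boundary point at the image of $y$, and both ends are lifted to $y$.
\end{definition}

Both sums converge in $B\hot T$ by Lemma~\ref{th:finite}. They satisfy $R_{gx}=gR_xg^{-1}$ and $\ell_{gy}=g\ell_yg^{-1}$. The following sliding argument is the one of \cite[\S 8.5]{BK}.

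\begin{lemma}\label{th:slide}
Move $y$ forward along $L$. Passing a crossing $x$ on its head branch adds $xR_x$ to $\ell_y$. Passing it on its tail branch subtracts $R_xx$. Otherwise $\ell_y$ does not change.
\end{lemma}

\begin{proof}
Sliding a marked point along a side does not change the word. So only marked points next to a corner at $x$ contribute to the difference. Let that corner have index $s$, and let $w$ be the word it contributes to $R_x$.

On the head branch, the marked point comes just after the corner and has word $(-1)^sxw$. It lies ahead of the crossing on $L$ if $s=0$, and behind it if $s=1$. In both cases the difference receives $+xw$. On the tail branch, the marked point comes just before the corner and has word $(-1)^swx$. It lies behind the crossing if $s=0$, and ahead of it if $s=1$. In both cases the difference receives $-wx$.
\end{proof}

Going once around every $L$ gives $\sum_xxR_x=\sum_xR_xx$. We call this element the \emph{deformed superpotential} $W_r$, and define
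\[ A_r=(B\hot T)\big/\,\overline{(R_x)},\qquad \ell_r=\sum_L\ell_{y_L}\in A_r . \]
By Lemma~\ref{th:slide}, the choice of the points $y_L\in L$ does not matter.

\begin{proposition}\label{th:Ar}
The algebra $A_r$ is a deformation of $A$, and $\ell_r\equiv\ell$ modulo $\m$.
\end{proposition}

\begin{proof}
A midpoint polygon with weight outside $\m$ has no corner cell, so it is a face region. Its boundary lifts to a closed walk. For a clockwise face there are no signs. A counterclockwise face with $n$ corners has $n$ dots and index $1$. Its sign is therefore $-1$ in $R_x$ and $+1$ in $\ell_y$. Thus $R_x\equiv\partial_xW$ and $\ell_y\equiv\ell e_L$. All conditions \eqref{eq:Rcond} now hold, and Proposition~\ref{th:flat} applies by (J3).
\end{proof}

\subsection{The cutting identity}

\begin{definition}
A \emph{mixed polygon} is a polygon whose boundary consists of two parts. The \emph{arc part} runs along arcs from an entry $p$ through $k\ge0$ angles $\alpha_1,\dots,\alpha_k$ to an exit $p'$. The \emph{zigzag part} runs along zigzag curves from $p'$ back to $p$, and all its corners are face quadrants.

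Let $w(D)$ be the word of the zigzag part. Let $\sigma$ be the index just before $p$, let $s$ be the index just after $p$, and let $s'$ be the index just before $p'$. We put
\[ \varepsilon(D)=\varepsilon(\sigma,s,s')=\sigma(s+s')+s'\in\Z/2 . \]
\end{definition}

For an arc $a$, consider the graded projective module $M_a=A_re_{h(x_a)}\,p_a^h\oplus A_re_{t(x_a)}\,p_a^t$. For angles $\alpha_i\colon a_{i-1}\to a_i$, define an $A_r$-linear map $M_{a_0}\to M_{a_k}$ by
\[ \nu(\alpha_k,\dots,\alpha_1,p)=\sum_D(-1)^{\varepsilon(D)}\wt(D)\,w(D)\,p' . \]
The sum runs over the mixed polygons with entry $p$ and the given angles, and $p'$ is the exit of $D$. Put $\nu(\id,p)=(-1)^{|p|}p$, and let $\nu$ vanish on all other inputs containing an identity. We abbreviate $\kappa_i=\|\alpha_1\|+\dots+\|\alpha_i\|$. Following the index around $D$ shows that $\|p'\|=\|p\|+\kappa_k+1$.

\begin{theorem}[Cutting identity]\label{th:cut}
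For all $k\ge0$,
\begin{multline}\label{eq:cut}
\sum_{0\le i\le j\le k}(-1)^{\|p\|+\kappa_i}\,\nu(\alpha_k,\dots,\alpha_{j+1},\mu_r(\alpha_j,\dots,\alpha_{i+1}),\alpha_i,\dots,\alpha_1,p)\\
+\sum_{0\le i\le k}\nu(\alpha_k,\dots,\alpha_{i+1},\nu(\alpha_i,\dots,\alpha_1,p))=-\delta_{k,0}\,\ell_r\,p .
\end{multline}
\end{theorem}

\begin{proof}
If some input is an identity, the two terms that absorb it cancel and all others vanish. So assume that all $\alpha_i$ are angles. We introduce one more count of disks and evaluate it in two ways.

\medskip\noindent\emph{Step 1: Slit polygons.}
A \emph{slit polygon} is defined like a mixed polygon, with one exception: one pair of cells is glued along only half of an edge. The midpoint of this edge is the \emph{tip}. It lies on the boundary, which doubles back there. The glued half of the edge ends in a vertex $v$. The two unglued halves end in boundary vertices $v_1$ and $v_2$, before and after the tip. These are distinct, since the boundary contains an entry and an exit.

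Let $\tau$ be the index just before the tip, and put
\[ \eta(E)=\begin{cases}\sigma(s+s') & \text{if the tip lies on the zigzag part,}\\ \varepsilon(\sigma,s,s')+\sigma+\tau&\text{if the tip lies on the arc part.}\end{cases} \]
If the tip lies on the arc part and is preceded by exactly $i$ angles, then
\begin{equation}\label{eq:koszul}
\sigma+\tau=\|p\|+\kappa_i .
\end{equation}
Let $\Sigma=\sum_E(-1)^{\eta(E)}\wt(E)\,w(E)\,p'$, summed over all slit polygons with entry $p$ and angles $\alpha_1,\dots,\alpha_k$. By the proof of Lemma~\ref{th:finite}, this sum is finite modulo each power of $\m$.

\medskip\noindent\emph{Step 2: Advancing the tip.}
Cut $E$ from the tip to $v$. We sort the slit polygons by the type of $v$. In cases (A1)--(A4), the cut is undone by gluing half an edge at the new corner or corners, so the correspondences described are bijections.

\begin{itemize}
\item[(A0)] \emph{$v$ is interior and lies over a crossing or mark.} Continue the cut straight through $v$ to the middle of the next edge. This gives a slit polygon in which both $v_1$ and $v_2$ have two quadrants, and each such slit polygon arises once. Sign, weight and word are unchanged. Denote the contribution of this case by $\Sigma_0$.

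\item[(A1)] \emph{$v$ is interior and lies over a puncture $m$.} Let $n$ be its winding number. The result is a mixed polygon with an extra angle of $n$ full turns, and its weight has lost the factor $r_{m,n}$. By \eqref{eq:koszul}, this case gives the terms of \eqref{eq:cut} in which the part $r-r_0$ of $\mu_r^0$ is inserted.

\item[(A2)] \emph{$v$ is a boundary vertex over a puncture.} Both the tip and $v$ lie on the arc part. The cut separates an orbigon, with its marked side along the cut, from a mixed polygon with indices $(\sigma,s,s')$.

If $v$ comes after the tip, its angle splits as $\alpha_j=\beta\alpha$, with $\alpha$ in the orbigon. By \eqref{eq:koszul} we obtain the terms coming from the first sum in Definition~\ref{def:mu}.

If $v$ comes before the tip, its angle splits as $\alpha_{i+1}=\alpha\gamma$, with $\alpha$ in the orbigon. The side following $\gamma$ has index $\tau+1$. Hence $\sigma+\tau=\|p\|+\kappa_i+|\gamma|$, and we obtain the terms coming from the second sum.

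\item[(A3)] \emph{$v$ is a boundary vertex over a mark.} The cut joins the arc part to the zigzag part. It produces two mixed polygons, and the exit of the first lies over the same mark as the entry of the second. Conversely, an exit and an entry at one mark are adjacent quadrants, so any such pair glues in exactly one way.

If the tip is on the arc part, the two pieces have indices $(\sigma,s,\tau)$ and $(\sigma,\tau+1,s')$. Otherwise they have indices $(\sigma,s,u)$ and $(\sigma+1,u,s')$ for some $u$. We compute
\begin{align*}
\varepsilon(\sigma,s,\tau)+\varepsilon(\sigma,\tau+1,s')&=\varepsilon(\sigma,s,s')+\sigma+\tau,\\
\varepsilon(\sigma,s,u)+\varepsilon(\sigma+1,u,s')&=\sigma(s+s').
\end{align*}
In each case this is $\eta(E)$. Weights and words multiply, so we obtain the second sum of \eqref{eq:cut}.

\item[(A4)] \emph{$v$ is a boundary vertex over a crossing $c_a$.} Both the tip and $v$ lie on the zigzag part. One piece $D$ is bounded by zigzag curves alone. Its index is constant, so its new corner is a face quadrant and $D$ is a midpoint polygon with a marked corner. The other piece $E'$ has its new corner in a puncture quadrant.

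This puncture quadrant is adjacent to both face quadrants. So for fixed $E'$, every midpoint polygon with a marked corner at $c_a$ occurs exactly once. The sign $\eta=\sigma(s+s')$ depends only on $E'$. The sum of the weighted words is thus a multiple of $w''R_{x_a}w'$, where $w'$ and $w''$ are the words of $E'$ before and after its new corner. It vanishes in $A_r$.
\end{itemize}

\noindent\emph{Step 3: Retracting the tip.}
Now glue the two unglued halves, which merges $v_1$ and $v_2$. We sort the slit polygons by the type of these vertices. In (R0)--(R2) they lie over a crossing or a mark.

\begin{itemize}
\item[(R0)] \emph{Both have two quadrants.} By (A0), this case contributes $\Sigma_0$.

\item[(R1)] \emph{Exactly one is a corner.} The merged vertex has three quadrants and two interior edges. Cutting half of either edge gives a slit polygon of this type. So these slit polygons come in pairs, whose two members have their corner in opposite quadrants. We claim that each pair cancels.

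Over a crossing, $\eta$ is the same for both members. The turn has opposite indices in the two, so the words differ by a sign.

Over a mark, one member has its tip on the zigzag part. Let its indices be $(\sigma,s,s')$, so that its $\eta$ is $\sigma(s+s')$. If the corner is the entry, the other member has indices $(\sigma+1,s+1,s')$ and $\tau=s+1$. If it is the exit, the other member has indices $(\sigma,s,s'+1)$ and $\tau=s'$. In both cases its $\eta$ is $\sigma(s+s')+1$.

\item[(R2)] \emph{Both are corners.} Their quadrants are adjacent. Face quadrants are never adjacent, so $v_1$ and $v_2$ are the entry and the exit in some order, and $p'=p$.

If the tip is on the zigzag part, gluing gives an orbigon with angles $\alpha_1,\dots,\alpha_k$. Each such orbigon arises once, because its marked side passes $p$ once. Here $s=s'$, so $\eta=0$. The contribution is $\Orb(\alpha_k,\dots,\alpha_1)\,p$. Since $(-1)^{\|p\|}\nu(\id,p)=-p$, this is minus the term of \eqref{eq:cut} in which an orbigon produces an identity.

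If the tip is on the arc part, then $k=0$, and gluing gives an arbitrary midpoint polygon with a marked boundary point over $p$. Here $\tau=s$ and $s'=s+1$, so $\eta=1$. The contribution is $-(\ell_r-r_0)p$.

\item[(R3)] \emph{Both lie over a puncture.} They carry angles $\alpha_i$ and $\alpha_{i+1}$. Gluing gives an arbitrary mixed polygon in which these are replaced by $\alpha_{i+1}\alpha_i$. In \eqref{eq:cut} this polygon occurs with sign exponent $\varepsilon+\|p\|+\kappa_{i-1}+|\alpha_i|$, which is $\eta+1$ by \eqref{eq:koszul}. So this case gives minus the terms coming from concatenation of angles.
\end{itemize}

\noindent\emph{Step 4: Comparison.}
Every nonzero term on the left of \eqref{eq:cut} has now appeared once, except for $(-1)^{\|p\|}\nu(r_0\id,p)=-r_0p$ when $k=0$. Equating the two evaluations of $\Sigma$ shows that the terms which have appeared add up to $-\delta_{k,0}(\ell_r-r_0)p$. This proves \eqref{eq:cut}.
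\end{proof}

\section{Deformed mirror symmetry}
\label{sec:MS}

In this section we turn the cutting identity into a functor and show that its leading term is a quasi-isomorphism. We then check that the categories $\Gtl_rQ$ exhaust all deformations, and state the main result.

\subsection{The deformed mirror functor}

With the signs of \cite[\S 7.6]{BK}, put $F_r^0=0$ and
\begin{gather*}
F_r(a)=(M_a,\delta),\qquad \delta(p)=(-1)^{\|p\|}\nu(p),\\
F_r^k(\alpha_k,\dots,\alpha_1)(p)=(-1)^{\kappa_k\|p\|+1}\nu(\alpha_k,\dots,\alpha_1,p)\qquad(k\ge1).
\end{gather*}

The map $\delta$ is easy to describe. The arc part of a mixed polygon without angles is the edge between two marks. If the entry is $p_a^h$, the polygon is the small triangle. If the entry is $p_a^t$, attaching the small triangle gives a midpoint polygon of index $0$ with a marked corner at $c_a$. Hence
\begin{equation}\label{eq:delta}
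\delta(p_a^h)=x_a\,p_a^t,\qquad \delta(p_a^t)=R_{x_a}^+\,p_a^h,
\end{equation}
where $R_x^+$ is the part of $R_x$ coming from polygons of index $0$. Modulo $\m$ this is the factorization $(x_a,\bar x_a)$ of $\ell$. We write $\mf(A,\ell)$ for the full subcategory of $\MF(A,\ell)$ on these factorizations.

\begin{lemma}\label{th:central}
The element $\ell_r$ is central in $A_r$.
\end{lemma}

\begin{proof}
First we show $\mu_r^1(r)=0$. The angle $\alpha$ of an orbigon with one corner is odd, since the index is constant along its only side. If $\beta\alpha$ is a term of $z_m^n$, then $\beta$ is odd and $\alpha\beta$ is a term of $z_m^n$ too, and conversely. Their contributions $\Orb(\alpha)\beta$ and $-\Orb(\alpha)\beta$ cancel.

Now apply \eqref{eq:cut} with $k=1$ and $\alpha_1=r$. The two insertions of $\mu_r^0=r$ cancel because $\|r\|=1$. What remains says that $F_r^1(r)$ commutes with $\delta$. By the case $k=0$, the module map $p\mapsto\ell_rp$ equals $\delta^2+F_r^1(r)$, so it also commutes with $\delta$. Evaluating on $p_a^h$ gives $\ell_rx_a=x_a\ell_r$.

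By construction, $\ell_r$ commutes with the vertex idempotents and with $G$. Together with the $x_a$, these generate a dense $B$-subalgebra of $A_r$.
\end{proof}

The $F_r(a)$ are therefore deformed matrix factorizations. Let $\mf(A_r,\ell_r)$ be the full subcategory of $\MF(A_r,\ell_r)$ on them. Its hom spaces are finite sums of spaces $e_vA_re_{v'}\cong B\hot e_vAe_{v'}$, so it is a deformation of $\mf(A,\ell)$.

\begin{lemma}\label{th:functor}
The maps $F_r^k$ satisfy the curved $A_\infty$-functor relations with respect to $\mu_r$ and \eqref{eq:MF}.
\end{lemma}

\begin{proof}
For $k=0$ the relation is $F_r^1(r)=\ell_r-\delta^2$, which we have just seen. For $k\ge1$, evaluate both sides on $p$. The side containing the terms $F_r(\dots,\mu_r(\dots),\dots)$ is $-(-1)^{\kappa_k\|p\|}$ times the first sum of \eqref{eq:cut}. On the other side, for $0<i<k$ we have
\[ \mu^2\big(F_r(\alpha_k,\dots,\alpha_{i+1}),F_r(\alpha_i,\dots,\alpha_1)\big)(p)=(-1)^{\kappa_k\|p\|}\,\nu(\alpha_k,\dots,\alpha_{i+1},\nu(\alpha_i,\dots,\alpha_1,p)). \]
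Since $\tilde\delta=-\nu$, the term $\mu^1(F_r(\alpha_k,\dots,\alpha_1))(p)$ is the sum of the same expressions for $i=0$ and $i=k$. So the relation is equivalent to \eqref{eq:cut}.
\end{proof}

\subsection{The leading term}

The leading term $F_0$ of $F_r$ counts the mixed polygons without interior punctures, as does the functor of Cho, Hong and Lau. For $G=1$ the next result goes back to \cite[Lemma 8.3]{Boc16} and \cite[Chapter 10]{CHL}. We give a proof from Theorem~\ref{th:known} which covers crossed products and uses no perfect matching of $\mirQ'$.

\begin{proposition}\label{th:leading}
The functor $F_0\colon\Gtl Q\to\mf(A,\ell)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The proof has four steps. We pass to the universal cover, express the cohomology in terms of a cut, identify the cut, and compare with the angles.

\medskip\noindent\emph{Step 1.}
Let $\hat Q$ be the universal cover of $\mirQ'$ and $\hat J$ its Jacobi algebra. Each arrow $x$ of $\hat Q$ has a factorization $M_x=(x,\bar x)$. Fix an arc $b$ and a lift $y\colon u\to u'$ of $x_b$ to $\hat Q$. Splitting morphisms by group element and by homotopy class of paths gives
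\[ \bigoplus_{a\in Q_1}\Hom_A(F_0(a),F_0(b))=\bigoplus_{x\in\hat Q_1}\Hom_{\hat J}(M_x,M_y). \]

Each arrow has two \emph{predecessors}, one in each of its faces. An elementary angle $\alpha\colon a\to a'$ corresponds to a pair of lifts in which $x$ precedes $x'$ in a face. A polygon contributing to $F_0^1(\alpha)$ has exactly one corner cell, and there are two such polygons. One is the triangle cut off at $\alpha$ by a zigzag segment. It leads from $p_a^h$ to $p_{a'}^t$, and its word is a trivial path up to sign. The other contains the central cell. It leads from $p_a^t$ to $p_{a'}^h$, and its word is the rest of the face up to sign. So $F_0^1(\alpha)$ lifts to a morphism $M_x\to M_{x'}$ which is $\pm\id$ on the summand at $h(x)=t(x')$.

\medskip\noindent\emph{Step 2.}
Consider the modules $X^+=\hat Je_u/\hat Jy$ and $X^-=\hat Je_{u'}/\hat J\bar y$. For each vertex $v$ we have $\pi_{vu'}y=\ell^i\pi_{vu}$ and $\pi_{vu}\bar y=\ell^j\pi_{vu'}$ with $i+j=1$. Hence one of $X_v^+$ and $X_v^-$ is one-dimensional and the other is zero. Let $U^\pm$ be the support of $X^\pm$, so that $u\in U^+$ and $u'\in U^-$. Each $U^\pm$ is connected by arrows within it, because $X^\pm$ is generated at a single vertex. Call an arrow \emph{cut} if it has one end in each set.

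Let $X$ be $X^+$ or $X^-$, viewed as a module with zero differential on which $\ell$ vanishes. There is a natural surjection $M_y\to X$. By (J1), one component of the differential of its kernel is an isomorphism, so the kernel is contractible. Thus $\Hom(M_x,M_y)$ is quasi-isomorphic to
\[ \Hom(M_x,X)=\big(X_{t(x)}\rightleftarrows X_{h(x)}\big), \]
whose maps are $\pm x$ and $\pm\bar x$. If $x$ is not cut, choose $X$ to vanish at both ends; the cohomology is then zero. If $x$ is cut, the complex is one-dimensional.

\medskip\noindent\emph{Step 3.}
We determine the cut arrows from three observations.
\begin{itemize}
\item[(a)] \emph{A face contains zero or two cut arrows.} The module $\hat Je_u/\ell\hat Je_u$ is one-dimensional at each vertex. Since a face multiplies to $\ell$, exactly one of its arrows acts by zero on this module. Any arrow from $U^-$ to $U^+$ must do so, because $X^+$ is a quotient of this module. So the boundary of a face enters $U^+$ at most once.

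\item[(b)] \emph{Every cut arrow $x$ has a cut predecessor.} Put $v=t(x)$ and choose $X$ with $X_v=0$, so that $X_{h(x)}\ne0$. By (J1), $X$ has projective dimension at most one. Hence $\Tor_2(\C e_v,X)=0$, where $\C e_v$ is the simple right module at $v$. Compute this group with (J3), which lifts to $\hat Q$. Since $X_v=0$, we find that
\[ \bigoplus_{t(x')=v}X_{h(x')}\longrightarrow\bigoplus_{h(x'')=v}X_{t(x'')} \]
is injective. It sends the summand of $x$ into the summands of the two predecessors of $x$. So one of these summands is nonzero.

\item[(c)] \emph{Both predecessors $x$ of $y$ are cut.} The path $\bar x$ is minimal: if $\bar x=\ell z$, then $xz$ would be a trivial path by (J1). It can be chosen to begin with $y$, so $X^+_{t(x)}=0$. On the other hand $h(x)=u\in U^+$.
\end{itemize}
Let $y=x_0^\pm,x_1^\pm,x_2^\pm,\dots$ be the two backward zigzag rays of $y$, obtained by taking predecessors in faces of alternating orientation. By (c), the arrows $x_1^\pm$ are cut. Suppose that $x_{n-1}^\pm$ and $x_n^\pm$ are cut. By (b), $x_n^\pm$ has a cut predecessor. By (a), this is not its predecessor in the face where it precedes $x_{n-1}^\pm$, since faces have length at least three. So $x_{n+1}^\pm$ is cut.

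Join the two cut arrows in each face by a segment. This gives disjoint simple curves in the plane, and the two rays run through the curve containing $y$ in opposite directions. If this curve were closed, then $y$ and $x_1^-$ would precede each other in one face, which is impossible. So it is a properly embedded line, and it separates the plane. The connected sets $U^+$ and $U^-$ lie on opposite sides, so every cut arrow crosses this line. The cut arrows are therefore $y$ and the $x_n^\pm$ for $n\ge1$, and these are all distinct.

\medskip\noindent\emph{Step 4.}
The identity of $M_y$ is nonzero in cohomology. Consider the morphism $M_{x_{n+1}^\pm}\to M_{x_n^\pm}$ from Step 1, and choose $X$ to be nonzero at the common vertex $v$ of the two arrows. Both complexes $\Hom(-,X)$ are then equal to $X_v$, and the induced map is $\pm\id$. Hence the composite $M_{x_n^\pm}\to M_y$ spans the cohomology of its summand.

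There are two angles of each length $n$ that end on $b$. Their elementary factors lie in faces of alternating orientation. By Lemma~\ref{th:functor}, $F_0^1$ is multiplicative on cohomology up to sign, so it sends these angles to the two composites above, up to sign. It therefore sends a basis to a basis of the cohomology.
\end{proof}

\begin{corollary}\label{th:ainfty}
The products $\mu_r$ satisfy the curved $A_\infty$-relations. Thus $\Gtl_rQ$ is a deformation of $\Gtl Q$.
\end{corollary}

\begin{proof}
On tensor coalgebras, Lemma~\ref{th:functor} reads $F_r\circ\mu_r=\mu_{\MF}\circ F_r$. Hence $F_r\circ\mu_r\circ\mu_r=0$. By induction on the number of inputs, it suffices to show that $F_r^1$ is injective. Its leading term is injective by Proposition~\ref{th:leading}.
\end{proof}

\subsection{Arbitrary deformations}

We now check that no deformation is missed. For arc systems without loops or two-cycles this is the classification of \cite{BK1}. Let $d_H=[\mu,-]$ be the Hochschild differential of $\Gtl Q$. We call a cochain \emph{even} if it has the parity of $\mu$.

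\begin{lemma}\label{th:HH}
Let $\phi$ be an even Hochschild cocycle. Then $\phi^0\in Z$. If $\phi^0=0$, then $\phi$ is a coboundary.
\end{lemma}

\begin{proof}
The operator $[\mu^2,-]$ raises the arity by one, and the rest of $d_H$ raises it by more. So the lowest component $\phi^k$ of $\phi$ is a cocycle of the underlying associative algebra. For $k=0$ this gives the first claim. Assume now that $k\ge1$.

The associative algebra is quadratic monomial. Its Hochschild cohomology is therefore computed by restricting cochains to \emph{face sequences}, meaning sequences of consecutive elementary angles of a face \cite{Bar}. The restricted complex has a basis of pairs $(b,\theta)$, where $b$ is a face sequence and $\theta$ is a parallel angle or identity. For nonempty $b$ the differential is
\[ (b,\theta)\mapsto\pm(\alpha b,\alpha\theta)\pm(b\beta,\theta\beta), \]
where $\alpha$ and $\beta$ continue $b$ in its face. For empty $b$ one sums over all elementary $\alpha$ and $\beta$. The complex is graded by the length of $\theta$, and even cochains involve only even lengths.

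Consider first an even length of at least two. Call $(b,\theta)$ \emph{matched} if $b$ and $\theta$ end with the same elementary angle. Modulo a coboundary, a matched pair $(\alpha b',\alpha\theta')$ equals $\pm(b'\beta,\theta'\beta)$, which is unmatched or zero. Indeed, for nonempty $b'$ the last elementary angles of $b'$ and $\theta'$ differ. For empty $b'$, a match would force the odd angle $\theta'$ to consist of full turns. On unmatched pairs, the first term of the differential is injective with matched values, while the second has unmatched values. So there is no cohomology in these lengths.

Next let $\theta=\id$. In a cocycle, the term $(\alpha b,\alpha)$ can cancel only against a term $(b'\beta,\beta)$. So $b$ goes some number $j$ of times around a face $f$, and the coefficients of all its rotations agree up to sign. Such a cocycle is thus determined by one coefficient for each face $f$ whose length $|f|$ divides $k$.

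We show that these classes are hit by $d_H$. Let $\chi$ be the derivation that counts the occurrences of a fixed elementary angle of $f$, and put $\psi=d_H\chi$. Up to sign, $\psi$ weights each disk in the higher products by the number of copies of $f$ it contains. Disks without interior punctures are trees of faces, so any such disk containing $f$ has more than $|f|$ corners unless it equals $f$. Hence $\psi$ starts in arity $|f|$. There it sends the rotations of $f$ to $\pm\id$ and all other face sequences to zero. The cup product satisfies the Leibniz rule \cite{Get}, so
\[ \psi^{\cup j}=\pm d_H\big(\chi\cup\psi^{\cup(j-1)}\big). \]
This coboundary starts in arity $j|f|$, and its lowest component restricts to a nonzero cocycle of the above kind supported on $f$.

We conclude that $\phi^k$ can be removed by adding the coboundary of a cochain that starts in arity at least $k-\max_f|f|$. Repeating this for increasing $k$ gives a convergent series of cochains whose coboundary is $\phi$.
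\end{proof}

\begin{proposition}\label{th:all}
Every deformation of $\Gtl Q$ over $B$ is gauge equivalent to $\Gtl_rQ$ for some $r\in\m\hot Z$.
\end{proposition}

\begin{proof}
Let $\mu'$ be a deformation, and suppose that $\mu'\equiv\mu_r$ modulo $\m^n$. This holds for $n=1$ with $r=0$. By Corollary~\ref{th:ainfty}, the difference $\mu'-\mu_r$ is, modulo $\m^{n+1}$, an even cocycle with coefficients in $\m^n/\m^{n+1}$. Lift its arity zero component to $s\in\m^n\otimes Z$. Then $\mu_{r+s}\equiv\mu_r$ modulo $\m^n$, and the cocycle defined by $\mu'-\mu_{r+s}$ has no arity zero component. By Lemma~\ref{th:HH} it is a coboundary. So a gauge transformation congruent to the identity modulo $\m^n$ achieves $\mu'\equiv\mu_{r+s}$ modulo $\m^{n+1}$. The elements $r$ and the gauge transformations converge as $n\to\infty$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $Q$ be any dimer and $B$ any deformation base. Choose a consistent cover $Q'\to Q$ with group $G$, and put $A=\Jac\mirQ'\rtimes G$. Such a cover always exists. If $\mirQ$ is zigzag consistent, one may take $G=1$ and $A=\Jac\mirQ$. For every $r\in\m\hot Z$:
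\begin{enumerate}
\item The algebra $A_r$ is a deformation of $A$, and $\ell_r$ is a central element deforming $\ell$.
\item The categories $\Gtl_rQ$ and $\mf(A_r,\ell_r)$ are deformations of $\Gtl Q$ and $\mf(A,\ell)$.
\item Counting mixed polygons gives a quasi-isomorphism of deformed $A_\infty$-categories
\[ F_r\colon\Gtl_rQ\isoto\mf(A_r,\ell_r), \]
whose leading term is the quasi-isomorphism $F_0\colon\Gtl Q\to\mf(A,\ell)$.
\end{enumerate}
Moreover, every deformation of $\Gtl Q$ over $B$ is gauge equivalent to some $\Gtl_rQ$, and hence quasi-isomorphic to $\mf(A_r,\ell_r)$.
\end{theorem}

\begin{proof}
The cover exists by Proposition~\ref{th:cover}. Statement 1 is Proposition~\ref{th:Ar} together with Lemma~\ref{th:central}. Statement 2 is Corollary~\ref{th:ainfty} and the paragraph after Lemma~\ref{th:central}. Statement 3 is Lemma~\ref{th:functor} together with Proposition~\ref{th:leading}. The last claim is Proposition~\ref{th:all}.
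\end{proof}

\begin{remark}
Take $G=1$ and $r=\sum_mq_mz_m$. Consider a midpoint polygon whose sides cut $n_1,\dots,n_k$ elementary angles. It passes $\sum(n_i-1)/2$ dots if its index is $0$, and $\sum(n_i+1)/2$ dots if its index is $1$. Hence $W_r$ and $\ell_r$ are the signed counts $W_q$ and $\ell_q$ of \cite[\S\S 8.4, 8.5]{BK}. Theorem~\ref{th:main} thus gives the equivalence $\Gtl_qQ\simeq\mf(\Jac_q\mirQ,\ell_q)$ under (H3) alone. We do not compare $F_r$ component by component with the functor obtained in \cite{BK} from a minimal model.
\end{remark}

\appendix
\section{Examples}
\label{sec:ex}

In this section we give three examples outside the scope of \cite{BK}. The first has a different deformation, the second violates (H1), and the third violates (H3).

\subsection{3-punctured sphere}

Let $Q$ be the sphere with arcs $a,b,c$ and two triangular faces. Then $\Jac\mirQ=\C[a,b,c]$ and $\ell=abc$. Let $m$ be the puncture opposite to $a$, and take $r=\varphi(z_m)$ with $\varphi\in\m\hot\C[t]$.

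Each face region borders the region of $m$ along exactly one side. So a midpoint polygon of nonzero weight has at most one interior vertex over a puncture. If that vertex has winding number $n$, the polygon is a $2n$-gon with triangles attached along every second side. There are two such polygons, one of each index. Their words in $R_a$ are $(-1)^na^{n-1}$ and $(-1)^{n-1}a^{n-1}$, which cancel. Exactly one of the two passes through a given point of the zigzag curve, uniquely up to rotation, and its word is $(-a)^n$. Therefore
\[ A_r=B\hot\C[a,b,c],\qquad \ell_r=abc+\varphi(-a). \]

\subsection{6-punctured sphere}

Let $Q$ be the octahedron with alternately oriented faces. It is not a standard sphere dimer, and no dimer on a sphere is geometrically consistent. Its zigzag curves are four circles with six crossings each. So $\mirQ$ has four vertices of valence six and is zigzag consistent by Lemma~\ref{th:six}. Theorem~\ref{th:main} applies with $G=1$.

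\subsection{1-punctured torus}
\label{sec:torus}

Let $Q$ be the torus with one puncture, three arcs $a,b,c$ and two triangular faces. The dual $\mirQ$ is an oriented triangle on the sphere. Its superpotential vanishes, so $\Jac\mirQ=\C\mirQ$ is a finitely generated $\C[\ell]$-module. Multiplication by $\ell$ is null-homotopic on every hom complex of matrix factorizations, with homotopy given by one component of $\delta$. Hence $\mf(\Jac\mirQ,\ell)$ has finite-dimensional cohomology. Since $\Gtl Q$ is minimal and infinite-dimensional, the two are not quasi-isomorphic. So the cover cannot be omitted from Theorem~\ref{th:main}.

The three zigzag curves have homology classes $a+b$, $b+c$ and $c+a$, and each passes through two crossings. Sending $a,b,c$ to $1\in\Z/3$ defines a cover in which every zigzag curve passes through six crossings. This cover is consistent by Lemma~\ref{th:six}. Every deformation of $\Gtl Q$ is therefore mirror to a deformation of $(\Jac\mirQ'\rtimes\Z/3,\ell)$.

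\end{document}
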